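\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{re}[equation]{Remark}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\Rea}{Re}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Dom}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of the $L^p$ square root estimates]
{A short proof of the $L^p$ estimates for square roots of elliptic
operators with a BMO anti-symmetric part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\divg(A\nabla)$ on $\Rn$, $n\ge2$, where $A$ is a real matrix whose
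symmetric part is bounded and elliptic and whose anti-symmetric part lies in
$BMO$. Hofmann, Li, Mayboroda and Pipher proved that
$\norm{L^{1/2}f}_p\lesssim\norm{\nabla f}_p$ for $1<p<\infty$, that the converse
holds for $1<p<2+\epsilon$, and that three associated square functions satisfy
$L^p$ bounds. We give a short derivation of all these results from the $L^2$
square root estimate, without heat kernel bounds, off-diagonal estimates or
reverse H\"older inequalities. The main step is an elementary comparison
principle: if two accretive operators have positive resolvents that do not
increase mass, then an $L^2$ inequality between them persists in $L^p$ for
$1<p<2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

A divergence-free drift in $BMO^{-1}$ can be absorbed into the principal part of
an elliptic equation. The price is an anti-symmetric term in the coefficient
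matrix that belongs only to $BMO$. Seregin, Silvestre, \v{S}ver\'ak and
Zlato\v{s} \cite{SSSZ} showed that interior regularity survives the addition of
such a term. This note concerns the square roots of the resulting operators.
Throughout, $n\ge2$ and $L=-\divg(A\nabla)$, where the real matrix $A$ has
symmetric part $A^s$ and anti-symmetric part $(a^a_{ij})$ satisfying
\begin{equation}\label{hyp}
 A^s\xi\cdot\xi\ge\lambda_0\abs{\xi}^2\quad(\xi\in\Rn),\qquad
 \norm{A^s}_\infty\le\lambda_0^{-1},\qquad
 \norm{a^a_{ij}}_{BMO}\le\Lambda_0 .
\end{equation}

For bounded coefficients, the equivalence
$\norm{L^{1/2}f}_2\approx\norm{\nabla f}_2$ is the Kato conjecture, settled in
\cite{AHLMT}, and the corresponding $L^p$ theory is developed in \cite{AT,A}.
Escauriaza and Hofmann \cite{EH} proved the $L^2$ estimate under \eqref{hyp}.
Starting from their theorem, Hofmann, Li, Mayboroda and Pipher \cite{HLMP}
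obtained the $L^p$ estimates, with a view to the Dirichlet problem. Their proof
passes through the Gaussian bounds of Qian and Xi \cite{QX}, off-diagonal
estimates for three families of operators, a reverse H\"older inequality, an
integral representation of the Riesz transform $\nabla L^{-1/2}$, two
extrapolation theorems from \cite{A}, and a Calder\'on--Zygmund decomposition for
Sobolev functions.

A different approach to Riesz transforms for $p<2$ has appeared recently. Ouyang,
Spector and Stockdale \cite{OSS} replaced the Calder\'on--Zygmund decomposition
by one that comes from an obstacle problem. Chen, Jiang, Li and Li \cite{CJLL}
carried this over to complete manifolds, and Ouhabaz \cite{O} to elliptic
operators defined by forms. These arguments need no kernel bounds because the
gradient is local. Ba\~nuelos, Hormozi and Volberg \cite{BHV}, who trace the
decomposition to Br\'ezis and Strauss \cite{BS}, also treat nonlocal operators
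that are dominated pointwise by the generator off the support of the function,
such as a summand of a sum of commuting generators. For the inequality
$\norm{L^{1/2}f}_p\lesssim\norm{\nabla f}_p$ with $p<2$, however, such a
domination would again be a bound on the kernel of $L^{1/2}$.

We show that neither kernel bounds nor an obstacle problem for $L^{1/2}$ are
needed. We prove the following statements, which are the main results of
\cite{HLMP}. The number $\epsilon_0>0$ depends only on $n$, $\lambda_0$ and
$\Lambda_0$.
\begin{enumerate}
\item One has $\norm{L^{1/2}f}_p\lesssim\norm{\nabla f}_p$ for $1<p<\infty$. For
$1<p<2+\epsilon_0$ the converse holds, and $L^{1/2}$ extends to an isomorphism
of $\dot W^{1,p}$ onto $L^p$ (Theorem \ref{main}).
\item The vertical square functions of $tLe^{-t^2L}F$ and
$t^2\partial_tLe^{-t^2L}F$ are bounded in $L^p$ by $\norm{\nabla F}_p$ for
$1<p<\infty$. So is that of $t^2\nabla Le^{-t^2L}F$ for $1<p<2+\epsilon_0$
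(Theorem \ref{sqthm}).
\end{enumerate}
As in \cite{HLMP}, the $L^2$ theorem of \cite{EH} is the starting point. All the
other results that we quote are classical.

The proof rests on two facts about a positive operator $P$ that does not increase
mass. First, if $w\ge0$ is supported in a set $\Omega$, then the mass that $Pw$
has outside $\Omega$ must have been lost inside $\Omega$. Hence
\[
 \norm{(I-P)w}_1\le2\abs{\Omega}^{1/2}\norm{(I-P)w}_2 .
\]
This takes the place of all decay estimates. Second, if $P$ is a strict
contraction, every indicator function is a sum of terms $(I-P)w_j$ with control
of the supports of the $w_j$. We use the first fact for a resolvent of one
operator and the second for a resolvent of another. The outcome is a comparison
principle (Theorem \ref{comparison}), which gives both inequalities in (1) for
$p<2$ when applied to $L^{1/2}$ and $(-\Delta)^{1/2}$ in either order. Duality
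and a Neumann series then cover $p>2$.

Decomposing with respect to the generator is the idea of \cite{OSS} and its
successors. The discrete version that we use, Lemma \ref{filling}, is a form of
the filling scheme of Chacon and Ornstein \cite{CO}, and its fixed point proof is
close to the first step in \cite{BS} and \cite[\S2.3]{BHV}. The Neumann series
argument goes back to Meyers \cite{M}. What we add is the combination of the mass
inequality above with an iteration of the decomposition. We do not know an
earlier source for the comparison principle that results. It yields no weak type
$(1,1)$ bounds, and none are needed for (1) and (2).

Sections \ref{sform} and \ref{sres} define $L$ and show that the relevant
resolvents are positive and do not increase mass. Statement (1) is proved in
Section \ref{sroot} and statement (2) in Section \ref{ssquare}. The appendix
states the remaining standard results that we use.

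\section{Hardy norms and the sesquilinear form}\label{sform}

We write $\norm{\cdot}_p$ for the norm of $L^p=L^p(\Rn)$, $(f,g)=\int f\bar g$,
and $p'=p/(p-1)$. The space $\dot W^{1,p}$ consists of the functions with gradient
in $L^p$, modulo constants. Constants depend only on $n,\lambda_0,\Lambda_0$ and
the exponents involved. A bounded operator $T$ on $L^2$ is called
\emph{$L^p$ bounded} if $\norm{Tf}_p\le C\norm{f}_p$ for $f\in L^2\cap L^p$. This
property is preserved by composition, and for $1<p<\infty$ it holds if and only
if $T^*$ is $L^{p'}$ bounded.

\begin{prop}[{\cite[Theorem II.1]{CLMS}}]\label{divcurl}
Let $1<p<\infty$, $u\in\dot W^{1,p}$ and $v\in\dot W^{1,p'}$. Then
$\partial_ju\,\partial_iv-\partial_iu\,\partial_jv$ belongs to the Hardy space
$\mathcal H^1(\Rn)$, with norm at most $C_{n,p}\norm{\nabla u}_p\norm{\nabla v}_{p'}$.
\end{prop}

Since $BMO$ is the dual of $\mathcal H^1$ \cite{FS}, we can interpret
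$\int A\nabla u\cdot\nabla\bar v$, for $u,v\in W^{1,2}$, as
\begin{equation}\label{form}
 \fa(u,v)=\int A^s\nabla u\cdot\nabla\bar v
 +\frac12\sum_{i,j}\big\langle a^a_{ij},\,
 \partial_ju\,\partial_i\bar v-\partial_iu\,\partial_j\bar v\big\rangle .
\end{equation}
When $u=v$ the sum is purely imaginary. Therefore
\begin{equation}\label{formbounds}
 \Rea\fa(u,u)\ge\lambda_0\norm{\nabla u}_2^2,\qquad
 \abs{\fa(u,v)}\le C\norm{\nabla u}_p\norm{\nabla v}_{p'}\quad(1<p<\infty).
\end{equation}

\section{Sectorial operators and their resolvents}\label{sres}

By \eqref{formbounds} with $p=2$, the form $\fa$ is closed and sectorial, of an
angle $\omega=\omega(n,\lambda_0,\Lambda_0)<\pi/2$. We let $L$ be the associated
m-accretive operator \cite[Ch.~VI, \S2]{K}. It is injective, its domain $\Dom(L)$
is dense in $W^{1,2}$, and $L^*$ is the operator associated with the transpose of
$A$. The square root $L^{1/2}$ is m-accretive, has $\Dom(L)$ as a core, and has
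adjoint $(L^*)^{1/2}$ \cite[Ch.~V, \S3.11]{K}. Its resolvent is given by Kato's
formula \cite{K60}, which after a change of variable reads
\begin{equation}\label{subord}
 (I+tL^{1/2})^{-1}=\frac2\pi\int_0^\infty(I+t^2r^2L)^{-1}\,\frac{dr}{1+r^2},
 \qquad t>0.
\end{equation}
Whatever we prove for $L$ applies also to $L^*$ and to $-\Delta$.

\begin{thm}[Escauriaza and Hofmann \cite{EH}]\label{kato}
The domain of $L^{1/2}$ contains $W^{1,2}$, and
$\norm{L^{1/2}u}_2\le C\norm{\nabla u}_2$ for $u\in W^{1,2}$.
\end{thm}

\begin{cor}\label{katocor}
The operator $L^{1/2}$ has domain $W^{1,2}$ and dense range. For $u,v\in W^{1,2}$,
\begin{equation}\label{factor}
 \fa(u,v)=(L^{1/2}u,(L^*)^{1/2}v),\qquad
 \norm{L^{1/2}u}_2\approx\norm{\nabla u}_2 .
\end{equation}
\end{cor}

\begin{proof}
The identity holds for $u\in\Dom(L)$ and extends by density. With $v=u$ it gives
$\lambda_0\norm{\nabla u}_2^2\le C\norm{L^{1/2}u}_2\norm{\nabla u}_2$, whence the
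equivalence of norms. As $\Dom(L)$ is a core, $\Dom(L^{1/2})=W^{1,2}$. The range
is dense because $(L^*)^{1/2}$ is injective.
\end{proof}

\begin{defn}
A contraction $P$ on $L^2$ is \emph{substochastic} if $Pf\ge0$ and
$\int Pf\le\int f$ for every nonnegative $f\in L^2$. It is \emph{strictly
substochastic} if $P=\rho P'$ with $0<\rho<1$ and $P'$ substochastic.
\end{defn}

Products and averages of substochastic operators are substochastic, and such
operators do not increase the $L^1$ norm of real functions. The next lemma is the
usual weak maximum principle, to which the anti-symmetric part contributes
nothing.

\begin{lem}\label{markov}
For $t>0$, the operators $(I+tL)^{-1}$ and $(I+tL^{1/2})^{-1}$ are substochastic.
\end{lem}

\begin{proof}
The operator $J=(I+tL)^{-1}$ is a contraction on $L^2$ and preserves real
functions. Let $f\in L^2$ be real with $f\le c$ for a constant $c\ge0$. Put $u=Jf$
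and $v=(u-c)_+\in W^{1,2}$. Since $\nabla v=\one_{\{u>c\}}\nabla u$, the functions
$\partial_ju\,\partial_iv-\partial_iu\,\partial_jv$ in \eqref{form} vanish almost
everywhere, so $\fa(u,v)\ge0$. Hence
\[
 \norm{v}_2^2=\int(u-c)v\le\int(u-f)v=-t\,\fa(u,v)\le0,
\]
that is, $Jf\le c$. The case $c=0$ shows that $J$ preserves positivity. The case
$c=1$, applied to $L^*$, gives $\int_EJf=\int f\,J^*\one_E\le\int f$ whenever
$f\ge0$ and $\abs E<\infty$. Thus $J$ is substochastic. By \eqref{subord},
$(I+tL^{1/2})^{-1}$ is an average of such operators.
\end{proof}

\section{$L^p$ theory for substochastic operators and square roots}\label{sroot}

\subsection{Two lemmas and an $L^p$ criterion}

\begin{lem}\label{mass}
Let $P$ be substochastic, let $0\le w\in L^2$, and suppose that $\Omega=\{w>0\}$
has finite measure. Then
\[
 \int_{\Omega^c}Pw\le\abs\Omega^{1/2}\norm{(I-P)w}_2,\qquad
 \norm{(I-P)w}_1\le2\abs\Omega^{1/2}\norm{(I-P)w}_2 .
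\]
\end{lem}

\begin{proof}
From $\int Pw\le\int_\Omega w<\infty$ we get
$\int_{\Omega^c}Pw\le\int_\Omega(I-P)w$. Moreover $\abs{(I-P)w}=Pw$ on
$\Omega^c$. Both claims now follow from the Cauchy--Schwarz inequality on
$\Omega$.
\end{proof}

\begin{lem}\label{filling}
Let $P$ be strictly substochastic, $0\le f\in L^1\cap L^2$ and $\alpha>0$. There
are nonnegative $g,w\in L^1\cap L^2$ such that
\[
 f=g+(I-P)w,\qquad g\le\alpha,\qquad \int g\le\int f,\qquad
 \abs{\{w>0\}}\le\frac1\alpha\int f .
\]
\end{lem}

\begin{proof}
The map $w\mapsto(Pw+f-\alpha)_+$ sends the cone of nonnegative functions in
$L^1\cap L^2$ into itself, and it is a strict contraction for the norm
$\norm\cdot_1+\norm\cdot_2$. Let $w$ be its fixed point and put
$g=\min(Pw+f,\alpha)$. Then $g+w=Pw+f$, and integration gives $\int g\le\int f$.
The last bound holds because $g=\alpha$ on $\{w>0\}$.
\end{proof}

In the next statement $H$ is a separable Hilbert space. Only $H=\mathbb C$ is
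needed before Section \ref{ssquare}.

\begin{prop}\label{criterion}
Let $P$ be strictly substochastic, and let $T:L^2\to L^2(\Rn;H)$ be linear with
norm at most $K_2$. Suppose that
\begin{equation}\label{atom}
 \norm{T(I-P)w}_1\le K_1\abs{\{w>0\}}^{1/2}\norm{(I-P)w}_2
\end{equation}
whenever $0\le w\in L^2$ and $\abs{\{w>0\}}<\infty$. Then, for $1<p<2$,
\[
 \norm{Tf}_p\le C_pK_1^{1-2/p'}K_2^{2/p'}\norm f_p,\qquad f\in L^2\cap L^p,
\]
where $C_p$ depends only on $p$.
\end{prop}

\begin{proof}
Let $\abs E<\infty$ and $g_0=\one_E$. For $j=0,1,\dots$, apply Lemma
\ref{filling} to $g_j$ with $\alpha=2^{-j-1}$. This produces $g_{j+1}$ and $w_j$,
and for every $j$ we have
\[
 g_j-g_{j+1}=(I-P)w_j,\quad 0\le g_j\le2^{-j},\quad \int g_j\le\abs E,\quad
 \abs{\{w_j>0\}}\le2^{j+1}\abs E .
\]
In particular $\norm{g_j}_2\le2^{-j/2}\abs E^{1/2}$. So the functions
$b_j=(I-P)w_j$ satisfy $\norm{b_j}_2\le2\cdot2^{-j/2}\abs E^{1/2}$, and
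$\one_E=\sum_jb_j$ in $L^2$. By the two hypotheses on $T$,
\[
 \norm{Tb_j}_1\le3K_1\abs E,\qquad
 \norm{Tb_j}_2\le2K_2\,2^{-j/2}\abs E^{1/2}.
\]
For $1<q<2$, H\"older's inequality gives
$\norm{Tb_j}_q\le\norm{Tb_j}_1^{1-2/q'}\norm{Tb_j}_2^{2/q'}$. Summing over $j$,
\[
 \norm{T\one_E}_q\le3K_1^{1-2/q'}K_2^{2/q'}\abs E^{1/q}\sum_{j\ge0}2^{-j/q'} .
\]
Take $q=(1+p)/2$ and interpolate with the $L^2$ bound by Lemma \ref{SW}.
\end{proof}

\subsection{Comparison of two generators}

\begin{thm}\label{comparison}
Let $B_1$ and $B_2$ be m-accretive operators on $L^2$ such that $(I+tB_1)^{-1}$
and $(I+tB_2)^{-1}$ are substochastic for all $t>0$. Suppose that $B_1$ has dense
range, that $\Dom(B_1)\subset\Dom(B_2)$, and that, for some $K>0$,
\[
 \norm{B_2u}_2\le K\norm{B_1u}_2,\qquad u\in\Dom(B_1).
\]
Let $T$ be the bounded operator on $L^2$ determined by $TB_1u=B_2u$. Then $T$ is
$L^p$ bounded for $1<p\le2$, with norm at most $C_pK$.
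\end{thm}

\begin{proof}
Dividing $B_2$ by $K$, we may assume that $K=1$. For $\delta>0$ put
\[
 P=\big(I+\delta(\delta+B_1)\big)^{-1},\qquad Q=(I+\delta B_2)^{-1},\qquad
 T_\delta=(I-Q)(I-P)^{-1}.
\]
The operator $Q$ is substochastic. The operator $P$ is strictly substochastic,
since $P=\rho(I+\rho\delta B_1)^{-1}$ with $\rho=(1+\delta^2)^{-1}$. We have
$(I-P)^{-1}=I+\delta^{-1}(\delta+B_1)^{-1}$, and $I-Q=\delta QB_2$ on
$\Dom(B_2)$. Thus
\[
 T_\delta=I-Q+Q\,T\,B_1(\delta+B_1)^{-1}.
\]
Here $B_1(\delta+B_1)^{-1}=I-(I+\delta^{-1}B_1)^{-1}$ has norm at most $2$, so
$\norm{T_\delta}_{2\to2}\le4$. As $\delta\to0$, both $Q$ and
$B_1(\delta+B_1)^{-1}$ tend strongly to $I$, because $B_2$ has dense domain and
$B_1$ has dense range. Hence $T_\delta\to T$ strongly on $L^2$.

If $0\le w\in L^2$ and $\Omega=\{w>0\}$ has finite measure, Lemma \ref{mass} for
$Q$ gives
\[
 \norm{T_\delta(I-P)w}_1=\norm{(I-Q)w}_1
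 \le2\abs\Omega^{1/2}\norm{T_\delta(I-P)w}_2
 \le8\abs\Omega^{1/2}\norm{(I-P)w}_2 .
\]
By Proposition \ref{criterion}, $\norm{T_\delta f}_p\le C_p\norm f_p$ uniformly in
$\delta$. Fatou's lemma along an almost everywhere convergent subsequence
finishes the proof.
\end{proof}

\subsection{$L^p$ theory for the square root}

Write $D=(-\Delta)^{1/2}$. By Corollary \ref{katocor}, the formulas
\[
 U(Du)=L^{1/2}u,\qquad V(Du)=(L^*)^{1/2}u\qquad(u\in W^{1,2})
\]
define bounded invertible operators $U$ and $V$ on $L^2$. Let $M=V^*U$. Then
\eqref{factor} becomes
\begin{equation}\label{Mform}
 (MDu,Dv)=\fa(u,v),\qquad u,v\in W^{1,2}.
\end{equation}

\begin{lem}\label{meyers}
The operator $M$ is $L^p$ bounded for $1<p<\infty$. There is
$\epsilon_0=\epsilon_0(n,\lambda_0,\Lambda_0)>0$ such that $M^{-1}$ is $L^p$
bounded for $2\le p<2+\epsilon_0$.
\end{lem}

\begin{proof}
Let $\mathcal Z$ be the space of Schwartz functions whose Fourier transform
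vanishes near the origin. It satisfies $D\mathcal Z=\mathcal Z$ and is dense in
$L^2\cap L^p$ for $1<p<\infty$. By \eqref{Mform}, \eqref{formbounds} and Lemma
\ref{riesz},
\[
 \abs{(Mf,g)}\le C\norm f_p\norm g_{p'},\qquad
 \Rea(Mf,f)\ge\lambda_0\norm f_2^2\qquad(f,g\in\mathcal Z).
\]
The first inequality proves the first claim. Fix
$C_0=C_0(n,\lambda_0,\Lambda_0)>\lambda_0$ with $\norm M_{2\to2}\le C_0$, and let
$\kappa=\lambda_0/C_0^2$. Expanding the square gives
\[
 \norm{(I-\kappa M)f}_2^2\le(1-\lambda_0^2/C_0^2)\norm f_2^2 .
\]
As $I-\kappa M$ is also $L^4$ bounded, the Riesz--Thorin theorem provides
$\epsilon_0$ such that its $L^p$ norm is less than $1$ for $2\le p<2+\epsilon_0$.
For such $p$ and $f\in L^2\cap L^p$, the series
$M^{-1}f=\kappa\sum_{k\ge0}(I-\kappa M)^kf$ converges in both $L^2$ and $L^p$.
\end{proof}

\begin{thm}\label{main}
Assume \eqref{hyp}, and let $\epsilon_0$ be given by Lemma \ref{meyers}. For
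$f\in W^{1,2}$,
\begin{align}
 \norm{L^{1/2}f}_p&\le C\norm{\nabla f}_p, &&1<p<\infty,\label{upper}\\
 \norm{\nabla f}_p&\le C\norm{L^{1/2}f}_p, &&1<p<2+\epsilon_0.\label{lower}
\end{align}
The operator $L^{1/2}$ extends by continuity to $\dot W^{1,p}$, where these
inequalities remain valid. For $1<p<2+\epsilon_0$ the extension is an isomorphism
of $\dot W^{1,p}$ onto $L^p$.
\end{thm}

\begin{proof}
By Corollary \ref{katocor} and Lemma \ref{markov}, Theorem \ref{comparison}
applies to any two of the operators $D$, $L^{1/2}$, $(L^*)^{1/2}$, in either
order. Hence $U$, $U^{-1}$, $V$ and $V^{-1}$ are $L^p$ bounded for $1<p\le2$. By
duality, $V^*$ and $(V^{-1})^*$ are $L^p$ bounded for $2\le p<\infty$. Since
\[
 U=(V^{-1})^*M,\qquad U^{-1}=M^{-1}V^*,
\]
Lemma \ref{meyers} shows that $U$ is $L^p$ bounded for all $1<p<\infty$, and that
$U^{-1}$ is $L^p$ bounded for $1<p<2+\epsilon_0$. In the latter range $U$ and
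$U^{-1}$ extend to mutually inverse operators on $L^p$. All the assertions now
follow from $L^{1/2}=UD$ and Lemma \ref{riesz}.
\end{proof}

\begin{re}
The argument loses no exponents. If \eqref{lower} holds for some $p>2$, then
$U^{-1}$ is $L^p$ bounded (test on $L^{1/2}(\delta+L^{1/2})^{-1}f$ and let
$\delta\to0$), and hence so is $M^{-1}=U^{-1}(V^{-1})^*$. Thus, for $p>2$,
\eqref{lower} holds exactly when $M^{-1}$ is $L^p$ bounded. Theorem \ref{sqthm}
below is valid for all these exponents, with the same proof.
\end{re}

\section{$L^p$ estimates for square functions}\label{ssquare}

Square function bounds for positive, contractive, analytic semigroups are known
in general \cite{LX}. We give a direct proof from Proposition \ref{criterion}. The
passage through imaginary powers and the Mellin transform follows Cowling
\cite{C} and Meda \cite{Me}, and the pointwise domination \eqref{domination} is of
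the kind used in \cite{BHV}.

Fix $\mu=(\omega+\pi/2)/2$ and let
$\Sigma=\{\zeta\ne0:\abs{\arg\zeta}<\mu\}$. Functions of $L$ are defined by the
calculus of Lemma \ref{calculus}. In particular
$\norm{L^{is}}_{2\to2}\le Ce^{\mu\abs s}$ for real $s$.

\begin{prop}\label{imaginary}
Let $1<p<\infty$. There are $\beta<\pi/2$ and $C$ such that, for every $N\ge0$
and every probability measure $\nu$ on $[-N,N]$,
\[
 \Big\lVert\Big(\int\abs{L^{is}f}^2\,d\nu(s)\Big)^{1/2}\Big\rVert_p
 \le Ce^{\beta N}\norm f_p,\qquad f\in L^2\cap L^p .
\]
\end{prop}

\begin{proof}
The case $p=2$ is immediate. Let $1<p<2$ and $\delta>0$. The operator
$J=(I+\delta(\delta+L))^{-1}$ is strictly substochastic, by Lemma \ref{markov}.
Put $Y=I-J$. Then $Y=\delta\phi_\delta(L)$, where
\[
 \phi_\delta(\zeta)=\big(\delta+(\delta+\zeta)^{-1}\big)^{-1}
\]
maps $\Sigma$ into itself and tends to $\zeta$ locally uniformly as $\delta\to0$.
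We set $Y^z=(\delta\phi_\delta)^z(L)$. By Lemma \ref{calculus},
\begin{equation}\label{Yis}
 \norm{Y^{is}}_{2\to2}\le Ce^{\mu\abs s},\qquad
 \delta^{-is}Y^{is}\to L^{is}\ \text{ strongly as }\delta\to0 .
\end{equation}
Since $\abs{1-\delta\phi_\delta}\le(1+\delta^2)^{-1}$ on $\Sigma$, the binomial
series converges uniformly there and gives
\[
 Y^z=I-\sum_{k\ge1}c_k(z)J^k,\qquad
 c_k(z)=-\frac1{k!}\prod_{j=0}^{k-1}(j-z).
\]
The numbers $c_k(\frac12)$ are positive and have sum $1$. So $Y^{1/2}=I-P$, where
$P=\sum_kc_k(\frac12)J^k$ is strictly substochastic. By the product formula for
$\cosh$,
\[
 \frac{\abs{c_k(\frac12+is)}^2}{c_k(\frac12)^2}
 \le\prod_{j=0}^\infty\Big(1+\frac{4s^2}{(2j-1)^2}\Big)
 =(1+4s^2)\cosh\pi s=:\gamma(s)^2 .
\]
If $0\le w\in L^2$ and $\Omega=\{w>0\}$, it follows that
\begin{equation}\label{domination}
 \abs{Y^{is}(I-P)w}=\abs{Y^{1/2+is}w}\le\gamma(s)\,Pw\qquad\text{on }\Omega^c .
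\end{equation}

Now let $H=L^2(\nu)$ and $Tf=(Y^{is}f)_s$. By \eqref{Yis}, $T$ is bounded on $L^2$
with $K_2=Ce^{\mu N}$. To check \eqref{atom}, use the Cauchy--Schwarz inequality
on $\Omega$, and use \eqref{domination} and Lemma \ref{mass} on $\Omega^c$. This
gives \eqref{atom} with
\[
 K_1=K_2+\gamma(N)\le C(1+N)e^{\pi N/2}.
\]
Proposition \ref{criterion} yields $\norm{Tf}_p\le Ce^{\beta N}\norm f_p$,
uniformly in $\delta$, for any $\beta>(1-\frac2{p'})\frac\pi2+\frac2{p'}\mu$. We
can choose $\beta<\pi/2$. By \eqref{Yis}, $\delta^{-is}Y^{is}f\to L^{is}f$ in
$L^2(dx\,d\nu)$, and Fatou's lemma completes the case $p<2$.

Let $p>2$. Apply the previous case to $L^*$, the exponent $p'$ and the unit mass
at $-s$. By duality, $\norm{L^{is}f}_p\le Ce^{\beta\abs s}\norm f_p$, and
Minkowski's inequality gives the result.
\end{proof}

For a family $(f_t)_{t>0}$ of functions, write
$S(f_t)=\big(\int_0^\infty\abs{f_t}^2\frac{dt}t\big)^{1/2}$.

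\begin{cor}\label{gfunction}
If $a>0$, $1<p<\infty$ and $f\in L^2\cap L^p$, then
$\norm{S((tL)^ae^{-tL}f)}_p\le C\norm f_p$.
\end{cor}

\begin{proof}
Stirling's formula gives
$\abs{\Gamma(a-is)}\le C_a(1+\abs s)^ae^{-\pi\abs s/2}$, and Mellin inversion
gives $\zeta^ae^{-\zeta}=\frac1{2\pi}\int_{\mathbb R}\Gamma(a-is)\zeta^{is}\,ds$
on $\Sigma$. Since $\mu<\pi/2$, Lemma \ref{calculus} shows that
\[
 (tL)^ae^{-tL}f=\frac1{2\pi}\int_{\mathbb R}\Gamma(a-is)\,t^{is}L^{is}f\,ds,
\]
with absolute convergence in $L^2$. By Plancherel's theorem in the variable
$\log t$, almost everywhere on $\Rn$,
\begin{align*}
 S\big((tL)^ae^{-tL}f\big)
 &=\Big(\frac1{2\pi}\int_{\mathbb R}\abs{\Gamma(a-is)}^2\abs{L^{is}f}^2\,ds\Big)^{1/2}\\
 &\le C\sum_{k\in\mathbb Z}(1+\abs k)^ae^{-\pi\abs k/2}
 \Big(\int_k^{k+1}\abs{L^{is}f}^2\,ds\Big)^{1/2}.
\end{align*}
Take $L^p$ norms and use Proposition \ref{imaginary} with $N=\abs k+1$. The
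resulting series converges because $\beta<\pi/2$.
\end{proof}

\begin{thm}\label{sqthm}
Let $F\in W^{1,2}$ with $\nabla F\in L^p$. Then
\begin{align*}
 \norm{S(tLe^{-t^2L}F)}_p+\norm{S(t^2\partial_tLe^{-t^2L}F)}_p
 &\le C\norm{\nabla F}_p, &&1<p<\infty,\\
 \norm{S(t^2\nabla Le^{-t^2L}F)}_p&\le C\norm{\nabla F}_p, &&1<p<2+\epsilon_0 .
\end{align*}
\end{thm}

\begin{proof}
Let $f=L^{1/2}F$, so that $\norm f_p\le C\norm{\nabla F}_p$ by \eqref{upper}. Put
$\psi_a(\zeta)=\zeta^ae^{-\zeta}$, and let $\mathcal R=\nabla D^{-1}$ be the
classical Riesz transform. Then
\begin{gather*}
 tLe^{-t^2L}F=\psi_{1/2}(t^2L)f,\qquad
 t^2\partial_tLe^{-t^2L}F=-2\psi_{3/2}(t^2L)f,\\
 t^2\nabla Le^{-t^2L}F=\mathcal RU^{-1}\psi_1(t^2L)f .
\end{gather*}
Replacing $t^2$ by $t$ changes $S$ only by a constant factor, so the first
estimate follows from Corollary \ref{gfunction}. For $1<p<2+\epsilon_0$ the
components of $\mathcal RU^{-1}$ are $L^p$ bounded. The second estimate therefore
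follows from Lemma \ref{MZ} and Corollary \ref{gfunction}.
\end{proof}

\appendix
\section{Standard results}

\begin{lem}[{\cite[Chs.~III and V]{St}}]\label{riesz}
Let $1<p<\infty$ and $D=(-\Delta)^{1/2}$. The Riesz transform $\nabla D^{-1}$ is
$L^p$ bounded, and $\norm{Du}_p\approx\norm{\nabla u}_p$ for $u\in W^{1,2}$. The
operator $D$ extends by continuity to an isomorphism of $\dot W^{1,p}$ onto $L^p$.
\end{lem}

\begin{lem}[Marcinkiewicz, Stein and Weiss; {\cite[Theorem 1.4.19]{G}}]\label{SW}
Let $1<q<p<2$ and $\frac1p=\frac{1-\eta}q+\frac\eta2$. Let $T:L^2\to L^2(\Rn;H)$
be linear with norm at most $N_2$, and suppose that
$\norm{T\one_E}_q\le N_q\abs E^{1/q}$ for all sets $E$ of finite measure. Then
$\norm{Tf}_p\le C_{p,q}N_q^{1-\eta}N_2^\eta\norm f_p$ for $f\in L^2\cap L^p$.
\end{lem}

The cited theorem is applied here to the sublinear map $f\mapsto\norm{Tf(\cdot)}_H$.

\begin{lem}[{\cite[\S5.1 and \S7.1]{H}}]\label{calculus}
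Let $L$ be an injective m-accretive operator on a Hilbert space, with numerical
range in $\{\abs{\arg\zeta}\le\omega\}\cup\{0\}$. Let $\omega<\mu<\pi/2$ and
$\Sigma=\{\zeta\ne0:\abs{\arg\zeta}<\mu\}$. The holomorphic functional calculus
$\phi\mapsto\phi(L)$ is an algebra homomorphism on $H^\infty(\Sigma)$, and
$\norm{\phi(L)}\le C_{\omega,\mu}\sup_\Sigma\abs\phi$. If $\phi_k\to\phi$
boundedly and locally uniformly on $\Sigma$, then $\phi_k(L)\to\phi(L)$ strongly.
\end{lem}

\begin{lem}[Marcinkiewicz and Zygmund; {\cite[\S5.5]{G}}]\label{MZ}
Let $1<p<\infty$, and let $T$ be a bounded linear operator on $L^2$ that is $L^p$
bounded with norm $N_p$. Then $\norm{S(Tf_t)}_p\le N_p\norm{S(f_t)}_p$ whenever
$S(f_t)\in L^2\cap L^p$.
\end{lem}

\end{document}
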